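\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{Oliver}{Oliver's Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frP}{\mathfrak{P}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{Stable birational equivalence of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify toric varieties over an arbitrary field up to stable birational equivalence.
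Two of them are stably birational exactly when their tori are and each dense orbit has a point over the function field of the other.
This extends Amitsur's theorem on Severi--Brauer varieties, and it implies that any factor with a smooth rational point may be cancelled from a stable birational equivalence of toric varieties.
We also give algorithms that decide stable birational equivalence for tori over any field, a problem posed by Hoshi and Yamasaki, and for toric varieties over number fields.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{toric variety} over a field $k$ is a normal variety on which a $k$-torus $T$ acts with a dense open orbit that is a $T$-torsor.
It is rational when $T$ is split.
In general its birational type depends on two things, the Galois action on the characters of $T$ and the class of the torsor.
We study both at once.
Since only function fields matter, we replace every toric variety by its dense orbit.
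Write $X\sim X'$ when $X$ and $X'$ are \emph{stably birational}, that is, when $X\times\A^a$ and $X'\times\A^b$ are birational for some $a$ and $b$.

Severi--Brauer varieties are the classical example.
Amitsur~\cite{Am} showed that the function field of such a variety splits exactly the multiples of its Brauer class.
Consequently two of them are stably birational if and only if their classes generate the same subgroup.
Indeed, each then has a point over the function field of the other, so that
\begin{equation}\label{Eq:product}
   X\times T'\ \sim\ X\times X'\ \sim\ T\times X'\,,
\end{equation}
and the tori $T$ and $T'$ are rational.
For other toric varieties the argument stops at~\eqref{Eq:product}, even if $T=T'$.
One must cancel a torus that need not be a direct factor of any rational variety.

We show that this is always possible.
By Theorem~\ref{Th:main}, toric varieties $X$ and $X'$ are stably birational if and only if $T\sim T'$ and there are rational maps $X\dashrightarrow X'$ and $X'\dashrightarrow X$.
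In particular, torsors that generate the same subgroup of $H^1(k,T)$ are stably birational, for every torus $T$.
The same criterion shows that $X\times Y\sim X'\times Y$ implies $X\sim X'$ for any geometrically integral variety $Y$ with a smooth $k$-point (Theorem~\ref{Th:cancel}).

This leaves the comparison of the tori.
Work of Voskresenski{\u\i}~\cite{Vo}, Endo and Miyata~\cite{EM}, and Colliot-Th\'el\`ene and Sansuc~\cite{CTS77} attaches a flasque lattice to each torus, and $T\sim T'$ exactly when the two lattices become isomorphic after adding permutation lattices.
This is not a finite test, as the lattices to be added are not specified.
Hoshi and Yamasaki~\cite[\S1]{HY21} pose the problem of deciding whether two given tori are stably birational, and they solve it in dimension at most four.
Their computations, as in~\cite[\S5]{HY17}, combine necessary conditions with a search for isomorphisms.
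In Theorem~\ref{Th:tori} we give a complete invariant with values in an abelian group.
It yields a decision procedure in every dimension, which Theorem~\ref{Th:main} extends to all toric varieties over a number field.

The closest earlier results concern lattices that are direct summands of permutation lattices.
Dress~\cite{Dr} proved that their classes form a finitely generated group.
The effective detection of stably permutation lattices, which is the case $T'=1$ of the problem above, is the subject of the recent preprint~\cite{Eff}, and we do not claim that case.
We allow arbitrary flasque lattices, and varieties without rational points.
Our tools are classical.
From integral representation theory we use the theory of genera of Maranda~\cite{Ma}, Roiter~\cite{Ro}, and Jacobinski~\cite{Ja}, and a theorem of Oliver~\cite{Ol} on projective modules, which is what makes cancellation possible.
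From geometry we use the elementary obstruction and the method of torsors of Colliot-Th\'el\`ene and Sansuc~\cite{CTS87}.
All of our results are stable.
They do not address Amitsur's conjecture that stably birational Severi--Brauer varieties of the same dimension are birational.

Section~\ref{S:background} collects what we need about torsors and lattices.
We treat tori in Section~\ref{S:tori} and toric varieties in Section~\ref{S:toric}, where norm hypersurfaces serve as an example.
The algorithms are in Section~\ref{S:decide}.

\section{Torsors, lattices, and projective modules}\label{S:background}

Fix a finite Galois extension $K/k$ that splits every torus under discussion, with group $G$ of order $n$.
We assume that $n>1$, as torsors under split tori are rational.
A \emph{lattice} is a $\Z G$-module that is free of finite rank over $\Z$.
It is a \emph{permutation lattice} if $G$ permutes some basis.
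Maps and $\Ext$ groups are taken over $\Z G$ unless we say otherwise.
For a lattice $L$ and a module $B$ we have $\Ext^i(L,B)=H^i(G,\Hom_\Z(L,B))$.
When $i>0$ this group is killed by $n$, commutes with direct sums in $B$, and vanishes if $B$ is projective.

\subsection{Torsors under tori}

Let $T_M$ be the torus with character lattice $M$.
A torsor $X$ under $T_M$ becomes trivial over $K$, and its units form an extension
\begin{equation}\label{Eq:units}
  1\ \longrightarrow\ K^\times\ \longrightarrow\ K[X]^\times\ \longrightarrow\ M\ \longrightarrow\ 0\,.
\end{equation}
This identifies $H^1(k,T_M)$ with $\Ext^1(M,K^\times)$.
Write $X_\xi$ for the torsor with class $\xi$, so that $X_\xi(k)\neq\emptyset$ if and only if $\xi=0$.
A map of lattices $f\colon M\to D$ and a class $\eta\in\Ext^1(D,K^\times)$ give a morphism $X_\eta\to X_{f^*\eta}$.
Taking $f=-1$ shows that $X_{-\xi}\simeq X_\xi$ as varieties.

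If $P$ is a permutation lattice, then $T_P$ is the group of units of an \'etale algebra and so is rational.
By Shapiro's Lemma and Hilbert's Theorem~90, its torsors are trivial over every field.
In particular,
\begin{equation}\label{Eq:H90}
   \Ext^1(P,K^\times)\ =\ 0\,.
\end{equation}
If $Y$ is a geometrically integral variety, then $K(Y)/k(Y)$ is Galois with group $G$, and all of this applies to it as well.

\begin{lemma}\label{L:perm}
 Let $M\subset D$ be lattices such that $D/M$ is a permutation lattice.
 If $\eta\in\Ext^1(D,K^\times)$ restricts to $\xi\in\Ext^1(M,K^\times)$, then $X_\eta\sim X_\xi$.
\end{lemma}

\begin{proof}
 The morphism $X_\eta\to X_\xi$ is a torsor under $T_{D/M}$.
 Its generic fiber is therefore a trivial torsor under a rational torus.
\end{proof}

\begin{lemma}\label{L:specialize}
 Let $Y$ be a geometrically integral variety with a smooth $k$-point.
 If $X_\xi$ has a point over $k(Y)$, then it has a point over $k$.
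\end{lemma}

\begin{proof}
 Local parameters at the smooth point embed $K(Y)$ equivariantly in $K(\!(t_1)\!)\dotsb(\!(t_d)\!)$.
 The leading coefficient is then an equivariant retraction $K(Y)^\times\to K^\times$.
 Thus $\Ext^1(M,K^\times)\to\Ext^1(M,K(Y)^\times)$ is injective.
\end{proof}

\subsection{Flasque resolutions}\label{S:flasque}

A lattice $F$ is \emph{flasque} if $\Ext^1(F,P)=0$ for every permutation lattice $P$.
The same vanishing then holds for permutation modules of infinite rank.
A \emph{flasque resolution} of $M$ is an exact sequence
\begin{equation}\label{Eq:resolution}
   0\ \longrightarrow\ M\ \longrightarrow\ P\ \longrightarrow\ F\ \longrightarrow\ 0
\end{equation}
with $P$ a permutation lattice and $F$ flasque~\cite[\S1]{CTS77}.
We call $F$ a \emph{flasque lattice of} $T_M$.
To construct one, let $M^\vee$ be the dual lattice and dualize the natural surjection
$\bigoplus_{H\leq G}\Z[G/H]\otimes_\Z (M^\vee)^H\to M^\vee$.

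Lattices $L$ and $L'$ are \emph{similar} if $L\oplus Q\simeq L'\oplus Q'$ for some permutation lattices $Q$ and $Q'$.
The following is due to Voskresenski{\u\i}; see~\cite[Ch.~2]{Vo} or~\cite[\S2]{CTS77}.

\begin{proposition}\label{P:Vosk}
 Two tori split by $K$ are stably birational if and only if their flasque lattices are similar.
\end{proposition}

Let $\rho\in\Ext^1(F,M)$ be the class of~\eqref{Eq:resolution}.
To the torsor $X=X_\xi$ we attach the Yoneda product
\[
   e(X)\ :=\ \xi\circ\rho\ \in\ \Ext^2(F,K^\times)\,.
\]
This is the elementary obstruction of~\cite[\S2.2]{CTS87}.
By~\eqref{Eq:H90} and the long exact sequence of~\eqref{Eq:resolution}, the map $\xi\mapsto e(X_\xi)$ is injective.
(This way of embedding $H^1$ in an $H^2$ is used in~\cite[\S4.1]{ELST}, with the presentation of the class group in place of~\eqref{Eq:resolution}.)
We may add a permutation lattice $Q$ to both $P$ and $F$.
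This replaces $F$ by $F\oplus Q$ and $e(X)$ by $(e(X),0)$.

\subsection{Projective modules}\label{S:projective}

Choose a maximal order $\frM$ of $\Q G$ containing $\Z G$.
For a lattice $L$, the module $\frM L\subset L\otimes_\Z\Q$ is projective over $\frM$, as maximal orders are hereditary.
Put
\[
   \sigma(L)\ :=\ [\frM L]\ \in\ K_0(\frM)\,.
\]
This is additive on direct sums.
We will make essential use of the next result.
It says that the kernel group $D(\Z G)$ equals the group $\widetilde{C}^q(\Z G)$ of Endo and Miyata.

\begin{Oliver}[{\cite[Thm.~5]{Ol}}]
 Let $\frP$ be a finitely generated projective $\Z G$-module with $\sigma(\frP)=\sigma(\Z G^m)$.
 Then $\frP\oplus Q\simeq \Z G^m\oplus Q$ for some permutation lattice $Q$.
\end{Oliver}

Projective modules arise through the following form of Roiter's replacement lemma~\cite{Ro}.
We include the proof, as we need to know the isomorphism.

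\begin{lemma}\label{L:Roiter}
 Let $u\colon L'\to L$ be an injective map of lattices whose cokernel is finite of order prime to $n$.
 Then there are an integer $m$, a projective module $\frP$, and an isomorphism
 \[
    \psi\ \colon\ L'\oplus\Z G^m\ \xrightarrow{\ \sim\ }\ L\oplus\frP
 \]
 whose component $L'\to L$ is $u$.
\end{lemma}

\begin{proof}
 Let $C$ be the cokernel.
 Choose a surjection $\Z G^m\to C$ with kernel $\frP$, and lift it to $s\colon\Z G^m\to L$.
 Multiplication by $|C|$ on $\frP$ factors through $\Z G^m$.
 Hence $\Ext^1(\frP,-)$ is killed by both $|C|$ and $n$, and $\frP$ is projective.
 The map $(u,s)\colon L'\oplus\Z G^m\to L$ is surjective, and the second projection identifies its kernel with $\frP$.
 It splits because $\Ext^1(L,\frP)=0$.
\end{proof}

\section{Stable birational classes of tori}\label{S:tori}

Let $\Lambda$ be the free abelian group on the isomorphism classes of indecomposable finite $G$-modules.
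For a lattice $L$, let $\lambda(L)\in\Lambda$ be the sum of the indecomposable summands of $L/n^2L$.
By the Krull--Schmidt Theorem, this is well defined and it determines $L/n^2L$.
Define
\[
   A(G)\ :=\ \frac{\Lambda\oplus K_0(\frM)}
   {\bigl\langle\,(\lambda(\Z[G/H]),\sigma(\Z[G/H]))\ \big|\ H\leq G\,\bigr\rangle}\ .
\]
For a torus $T$ with flasque lattice $F$, let $\iota(T)\in A(G)$ be the image of $(\lambda(F),\sigma(F))$.
By Proposition~\ref{P:Vosk}, this depends only on the stable birational class of $T$.
It satisfies $\iota(T\times T')=\iota(T)+\iota(T')$.

\begin{theorem}\label{Th:tori}
 Two tori $T$ and $T'$ split by $K$ are stably birational if and only if $\iota(T)=\iota(T')$.
 In particular, the monoid of stable birational classes of $k$-tori has cancellation.
\end{theorem}

We first recall Maranda's averaging argument~\cite{Ma}.

\begin{lemma}\label{L:Maranda}
 If $\lambda(L)=\lambda(L')$, then there is an injective map $u\colon L'\to L$ whose cokernel is finite of order prime to $n$.
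\end{lemma}

\begin{proof}
 The two lattices have the same rank.
 Lift an isomorphism $L'/n^2L'\to L/n^2L$ to a $\Z$-linear map $v\colon L'\to L$.
 Then $gvg^{-1}\equiv v$ modulo $n^2$ for every $g\in G$.
 Thus
 \[
    u\ :=\ \frac{1}{n}\sum_{g\in G} gvg^{-1}
 \]
 is an equivariant map $L'\to L$ that is congruent to $v$ modulo $n$.
 Its determinant is prime to $n$, and it is nonzero as $n>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:tori}]
 Suppose that $\iota(T)=\iota(T')$.
 After adding permutation lattices to the flasque lattices $F$ and $F'$, we have $\lambda(F)=\lambda(F')$ and $\sigma(F)=\sigma(F')$.
 Lemmas~\ref{L:Maranda} and~\ref{L:Roiter} give $F'\oplus\Z G^m\simeq F\oplus\frP$ with $\frP$ projective.
 Applying $\sigma$, we find that $\sigma(\frP)=\sigma(\Z G^m)$.
 With $Q$ as in Oliver's Theorem,
 \[
    F'\oplus\Z G^m\oplus Q\ \simeq\ F\oplus\frP\oplus Q\ \simeq\ F\oplus\Z G^m\oplus Q\,.
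 \]
 Hence $T\sim T'$ by Proposition~\ref{P:Vosk}.
 The converse was noted above.
 Cancellation follows because $A(G)$ is a group and any three tori have a common splitting field.
\end{proof}

The factor that is cancelled need not be a torus.

\begin{proposition}\label{P:tori}
 Let $X$ and $X'$ be torsors under tori $T$ and $T'$, and let $Y$ be any geometrically integral variety.
 If $X\times Y\sim X'\times Y$, then $T\sim T'$.
\end{proposition}

\begin{proof}
 Let $M$ and $M'$ be the character lattices.
 The varieties, the birational map, and the Galois extension $K/k$ with its group $G$ all descend to a finitely generated subfield of $k$.
 The conclusion concerns only $M$ and $M'$, by Proposition~\ref{P:Vosk}, so we may assume that $k$ is finitely generated.

 Shrink $Y$ so that it is smooth and affine.
 The divisor class group of a normal scheme of finite type over $\Z$ is finitely generated~\cite{Ka}, and hence so is $\Pic(Y_K)$.
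 Shrinking $Y$ again, we may assume that $K[Y]$ is a unique factorization domain.
 By Rosenlicht's lemma on units, $N:=K[Y]^\times/K^\times$ is a lattice.

 The coordinate ring of $(X\times Y\times\A^a)_K$ is a polynomial ring over a Laurent polynomial ring over $K[Y]$.
 It has unique factorization, and its units modulo constants form the lattice $M\oplus N$.
 The same holds for $X'\times Y\times\A^b$ with $M'\oplus N$.
 For suitable $a$ and $b$, these two varieties have a common dense open subset $U$.
 Put $D:=K[U]^\times/K^\times$.
 Then $D/(M\oplus N)$ is the permutation lattice on the prime divisors in the complement of $U_K$, and likewise for $D/(M'\oplus N)$.
 Lemma~\ref{L:perm} with $\eta=0$ gives $T\times T_N\sim T_D\sim T'\times T_N$, and Theorem~\ref{Th:tori} cancels $T_N$.
\end{proof}

\section{Stable birational classes of toric varieties}\label{S:toric}

Throughout this section, $X$ and $X'$ are torsors under tori $T$ and $T'$ over an arbitrary field $k$.
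Our two main theorems are as follows.

\begin{theorem}\label{Th:main}
 The varieties $X$ and $X'$ are stably birational if and only if
 \begin{enumerate}[\rm (1)]
  \item the tori $T$ and $T'$ are stably birational, and
  \item $X'$ has a point over $k(X)$ and $X$ has a point over $k(X')$.
 \end{enumerate}
\end{theorem}

\begin{theorem}\label{Th:cancel}
 Let $Y$ be a geometrically integral variety with a smooth $k$-point.
 If $X\times Y\sim X'\times Y$, then $X\sim X'$.
\end{theorem}

Some hypothesis on $Y$ is needed.
A conic $C$ without rational points is a toric variety with $C\times C\sim\A^1\times C$, but $C\not\sim\A^1$.

\subsection{Comparing elementary obstructions}

Write $X=X_\xi$ and $X'=X_{\xi'}$.
Choose flasque resolutions $M\to P\to F$ and $M'\to P'\to F'$ with classes $\rho$ and $\rho'$, and put $e:=e(X)$ and $e':=e(X')$.
We first express condition~(2) in these terms.
For Severi--Brauer varieties $F=F'=\Z$, and the next lemma is Amitsur's computation.

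\begin{lemma}\label{L:kernel}
 The torsor $X'$ has a point over $k(X)$ if and only if $e'=\phi^*e$ for some map $\phi\colon F'\to F$.
\end{lemma}

\begin{proof}
 By Section~\ref{S:flasque} applied to $K(X)/k(X)$, there is such a point exactly when $e'$ lies in the kernel of the composition
 \[
   \Ext^2(F',K^\times)\ \longrightarrow\ \Ext^2(F',K[X]^\times)\ \longrightarrow\ \Ext^2(F',K(X)^\times)\,.
 \]
 Since $\Pic(X_K)=0$, the quotient $K(X)^\times/K[X]^\times$ is the permutation module $\Div(X_K)$.
 As $F'$ is flasque, the second map is injective.
 By~\eqref{Eq:units}, the kernel of the first map is $\xi\circ\Ext^1(F',M)$.
 Finally, $\Ext^1(F',P)=0$, so every element of $\Ext^1(F',M)$ is $\phi^*\rho$ for some $\phi\colon F'\to F$.
 The kernel therefore consists of the classes $\xi\circ\phi^*\rho=\phi^*e$.
\end{proof}

When $\phi$ is an isomorphism we obtain more.
The next lemma is a form of the comparison of universal torsors in~\cite{CTS87}.

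\begin{lemma}\label{L:roof}
 If $e'=\phi^*e$ for an isomorphism $\phi\colon F'\to F$, then $X\sim X'$.
\end{lemma}

\begin{proof}
 Identify $F'$ with $F$ using $\phi$, and let $D:=P\times_F P'$ be the fiber product.
 There is an exact sequence
 \[
    0\ \longrightarrow\ M\oplus M'\ \longrightarrow\ D\ \longrightarrow\ F\ \longrightarrow\ 0
 \]
 with class $(\rho,\rho')$, and we have $D/M\simeq P'$ and $D/M'\simeq P$.
 Up to sign, the connecting homomorphism sends $(\xi,-\xi')\in\Ext^1(M\oplus M',K^\times)$ to $e-e'=0$.
 Thus some $\eta\in\Ext^1(D,K^\times)$ restricts to $\xi$ on $M$ and to $-\xi'$ on $M'$.
 By Lemma~\ref{L:perm}, $X_\xi\sim X_\eta\sim X_{-\xi'}\simeq X_{\xi'}$.
\end{proof}

Condition~(2) supplies maps between $F$ and $F'$ in both directions, but neither need be invertible.
The main step is to replace them by an isomorphism.

\begin{proposition}\label{P:lift}
 Let $F$ be a lattice and $e,e'\in\Ext^2(F,K^\times)$.
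 Suppose that $e'=\alpha^*e$ and $e=\beta^*e'$ for some $\alpha,\beta\in\End(F)$.
 Then there are a permutation lattice $Q$ and an automorphism $\phi$ of $F\oplus Q$ with $\phi^*(e,0)=(e',0)$.
\end{proposition}

\begin{proof}
 Pullback makes $\Ext^2(F,K^\times)$ a right module over the finite ring $R:=\End(F)/n\End(F)$.
 In this notation $e'=e\alpha$ and $e(1-\alpha\beta)=0$.
 By a lemma of Bass~\cite[Lemma~6.4]{Ba}, if $I$ is a right ideal of a finite ring $R$ and $\alpha R+I=R$, then $\alpha+I$ contains a unit.
 Apply this to $I=(1-\alpha\beta)R$, and lift the resulting unit to $u\in\End(F)$.
 Then $u^*e=e'$.
 As $u$ is invertible on $F/nF$, it is injective with finite cokernel of order prime to $n$.

 Lemma~\ref{L:Roiter} gives an isomorphism $\psi\colon F\oplus\Z G^m\to F\oplus\frP$ whose component $F\to F$ is $u$.
 Since $\Ext^2(\Z G^m,K^\times)=0$, we have
 \[
    \psi^*(e,0)\ =\ (u^*e,0)\ =\ (e',0)\,.
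 \]
 The existence of $\psi$ also shows that $\sigma(\frP)=\sigma(\Z G^m)$.
 By Oliver's Theorem there are a permutation lattice $Q_0$ and an isomorphism $\theta\colon\frP\oplus Q_0\to\Z G^m\oplus Q_0$.
 Put $Q:=\Z G^m\oplus Q_0$ and $\phi:=(1_F\oplus\theta)\circ(\psi\oplus 1_{Q_0})$.
 The first factor commutes with the projections to $F$, so $\phi^*(e,0)=(e',0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
 Suppose that $X\sim X'$.
 Proposition~\ref{P:tori} with $Y$ a point gives~(1).
 The torsor $X'$ has a point over a purely transcendental extension of $k(X)$, and hence over $k(X)$ by Lemma~\ref{L:specialize}.
 By symmetry we obtain~(2).

 Conversely, assume~(1) and~(2).
 By Proposition~\ref{P:Vosk}, we may add permutation lattices to the two resolutions so that $F\simeq F'$.
 Identify these lattices by any isomorphism.
 By Lemma~\ref{L:kernel}, $e'=\alpha^*e$ and $e=\beta^*e'$ for some $\alpha,\beta\in\End(F)$.
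 Add the lattice $Q$ of Proposition~\ref{P:lift} to both resolutions.
 Then Lemma~\ref{L:roof} applies, and $X\sim X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:cancel}]
 Proposition~\ref{P:tori} gives $T\sim T'$.
 The torsor $X'$ has a point over the function field of $X\times Y\times\A^a$ for some $a$.
 The variety $Y\times\A^a$ has a smooth point over $k(X)$, so Lemma~\ref{L:specialize} gives a point of $X'$ over $k(X)$.
 The same holds with $X$ and $X'$ exchanged, and Theorem~\ref{Th:main} applies.
\end{proof}

When $T=T'$, only condition~(2) remains.

\begin{cor}\label{C:same}
 Let $X$ and $X'$ be torsors under the same torus $T$.
 \begin{enumerate}[\rm (1)]
  \item If $X$ and $X'$ generate the same subgroup of $H^1(k,T)$, or merely the same $\End(T)$-submodule, then $X\sim X'$.
  \item If $X$ and $X'$ become stably birational over finite separable extensions $k_1,\dotsc,k_r$ whose degrees have no common factor, then $X\sim X'$.
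  \item Only finitely many classes in $H^1(k,T)$ are stably birational to $X$.
 \end{enumerate}
\end{cor}

\begin{proof}
 In~(1), endomorphisms of $T$ give morphisms $X\to X'$ and $X'\to X$.
 In~(2), $X'$ has a point over each $k_i(X)$, so its class in $H^1(k(X),T)$ is killed by each $[k_i:k]$ and vanishes.
 The same holds with $X$ and $X'$ exchanged.
 For~(3), a torsor $X'\sim X$ is determined by $e(X')=\phi^*e(X)$, which depends only on the class of $\phi$ in the finite ring $\End(F)/n\End(F)$.
\end{proof}

\subsection{Norm hypersurfaces}

For $a\in k^\times$, let $V_a$ be the variety $N_{K/k}(x)=a$, which is a torsor under the norm one torus of $K/k$.
We show that
\[
   V_a\sim V_b\quad\Longleftrightarrow\quad
   \mbox{$a$ and $b$ generate the same subgroup of }k^\times/N_{K/k}(K^\times)\,.
\]
When $G$ is cyclic, this is Amitsur's theorem for cyclic algebras.

Over $K$, the variety $V_a$ has coordinates $x_g$ for $g\in G$, which are permuted by $G$ and have product $a$.
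Suppose that $V_b$ has a point over $k(V_a)$, so that $b$ is the norm of some $f\in K(V_a)^\times$.
The divisor of $f$ has norm zero in a permutation module, so it is a sum of terms $gE-E$.
Every divisor $E$ is principal.
After dividing $f$ by functions of norm one, we may thus assume that $f$ is a unit $c\prod_g x_g^{m_g}$.
Then $b=N_{K/k}(c)\,a^{m}$, where $m=\sum_g m_g$.
Conversely, every such $b$ is the norm of a unit.
The claim now follows from Theorem~\ref{Th:main}.

\section{Deciding stable birational equivalence}\label{S:decide}

A torus is given by the group $G$ and the matrices of its action on $M$.
A torsor is given in addition by the extension $K/k$ and a cocycle $G\to\Hom_\Z(M,K^\times)$.

\begin{theorem}\label{Th:decide}
 \begin{enumerate}[\rm (1)]
  \item There is an algorithm that decides from their character lattices whether two tori over a field $k$ are stably birational.
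  \item There is an algorithm that decides whether two toric varieties over a number field are stably birational.
 \end{enumerate}
\end{theorem}

To compute with $\sigma$, we recall the structure of $K_0(\frM)$.
Write $\Q G=\prod_i A_i$ with $A_i$ simple.
The center $Z_i$ of $A_i$ is an abelian number field.
Let $\Cl_i$ be the group of fractional ideals of $Z_i$ modulo those with a generator that is positive at every real place where $A_i$ ramifies, and put $\Cl(G):=\prod_i\Cl_i$.
A simple $\frM$-module belongs to one factor $A_i$ and is killed by a unique prime ideal of the integers of $Z_i$.
For a finite $\frM$-module $C$, let $c(C)\in\Cl(G)$ be the product of these primes over its composition factors.
By a theorem of Eichler and Swan~\cite[\S\S35--36]{Re}, the rule $[C]\mapsto c(C)$ is an isomorphism onto $\Cl(G)$ from the subgroup of $K_0(\frM)$ generated by finite modules.

Let $u\colon L'\to L$ be injective with finite cokernel $C$ of order prime to $n$.
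Since $\frM[1/n]=\Z[1/n]G$, the module $C$ is an $\frM$-module.
It is also the cokernel of $\frM L'\to\frM L$, because $u$ is an isomorphism locally at each prime dividing $n$.
Therefore
\begin{equation}\label{Eq:sigma}
   \sigma(L)-\sigma(L')\ =\ [C]\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:decide}]
 (1)
 Construct flasque lattices $L_1$ and $L_2$ of the two tori as in Section~\ref{S:flasque}, and let $L_3,\dotsc,L_r$ be the lattices $\Z[G/H]$ for $H\leq G$.
 Put
 \[
   W\ :=\ \Bigl\{w\in\Z^r\ \Big|\ \sum_j w_j\lambda(L_j)=0\Bigr\}\,,\qquad
   W_0\ :=\ \Bigl\{w\in W\ \Big|\ \sum_j w_j\sigma(L_j)=0\Bigr\}\,.
 \]
 By Theorem~\ref{Th:tori}, the tori are stably birational if and only if some $w\in W_0$ has $(w_1,w_2)=(1,-1)$.
 It suffices to compute a basis of $W_0$.

 The modules $L_j/n^2L_j$ are finite, so we may decompose them and compare their summands by exhaustion.
 This gives a basis of $W$.
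 For each basis vector $w$, put
 \[
    L\ :=\ \bigoplus_{w_j>0}L_j^{w_j}\qquad\mbox{and}\qquad L'\ :=\ \bigoplus_{w_j<0}L_j^{-w_j}\,.
 \]
 A finite search finds an isomorphism $L'/n^2L'\to L/n^2L$.
 The formula in the proof of Lemma~\ref{L:Maranda} turns it into a map $u\colon L'\to L$, whose cokernel we call $C_w$.
 Compute the composition factors of $C_w$ and the primes that kill them.
 Ray class groups and the classes of ideals in them are computable~\cite[Ch.~4]{Co}, so we obtain $c(C_w)$.
 These values define a homomorphism from $W$ to the finite group $\Cl(G)$.
 By~\eqref{Eq:sigma}, its kernel is $W_0$.

 (2)
 Part~(1) decides the first condition of Theorem~\ref{Th:main}.
 By Lemma~\ref{L:kernel} and symmetry, it remains to decide whether $e'=\phi^*e$ for some $\phi\colon F'\to F$.
 Choose a finite $G$-stable set $S$ of places of $K$ that contains the archimedean places and generates the ideal class group, and such that both cocycles take their values in the group $U$ of $S$-units.
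 The set $S$ and a presentation of the finitely generated $G$-module $U$ are computable~\cite[\S7.4]{Co}.
 Applying the connecting homomorphisms to the cocycles gives explicit classes $e_U\in\Ext^2(F,U)$ and $e'_U\in\Ext^2(F',U)$ that map to $e$ and $e'$.

 The quotient $K^\times/U$ is the permutation module on the primes outside $S$.
 As $F'$ is flasque, the map $\Ext^2(F',U)\to\Ext^2(F',K^\times)$ is injective.
 Thus we need only decide whether $e'_U$ lies in the image of the homomorphism
 \[
    \Hom(F',F)\ \longrightarrow\ H^2(G,\Hom_\Z(F',U))\,,\qquad \phi\ \longmapsto\ \phi^*e_U\,.
 \]
 This is a finite system of linear equations over $\Z$.
\end{proof}

\begin{rem}
 The only property of number fields used in~(2) is that any finite subset of $K^\times$ lies in a computable finitely generated submodule $U$ for which $K^\times/U$ is a permutation module.
 The algorithm applies whenever this holds.
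 We make no claim about its running time.
\end{rem}

\end{document}
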